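\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\tfp}{\times_{\cala}}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lcm}{lcm}

\title{Generators and Sharp Degree Bounds for Toric Fiber Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a generating set for every toric fiber product of toric ideals, in any
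codimension and for any number of factors glued along a tree, and we determine
how large the degrees of generators can be. For $N$ factors of Graver degree at
most $g$ over a base of codimension $c\ge1$, the worst case is
$\Theta(g^{c(N-1)+1})$ when $N$ is fixed and $\exp(\Theta(g^c))$ when $N$ is
unrestricted.

For hierarchical models we obtain (a) a classification of the minor-closed
classes of graphs with bounded Markov degree, for variables with at least four
states, (b) a classification of the treewidths for which the Markov degree is
bounded, for every number of states, and (c) counterexamples to two conjectures
of Engstr\"om, Kahle, and Sullivant and two of Develin and Sullivant.
\end{abstract}

\maketitle

\section{Introduction}

Let $I_{\calb_1},\dots,I_{\calb_N}$ be toric ideals that are homogeneous for a
common grading by a vector configuration~$\cala$. Their \emph{toric fiber
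product}, introduced by Sullivant~\cite{Sul}, is the toric ideal of a
configuration $\calb_1\tfp\cdots\tfp\calb_N$ (Definition~\ref{def:product}). Its
\emph{codimension} is the rank $c$ of $\ker\cala$. When $c=0$, the product is
generated by quadrics and lifts of generators of the factors. For $c>0$ and two
factors, Engstr\"om, Kahle, and Sullivant~\cite[Theorem~4.9]{EKS} obtained
generators by gluing binomials, provided that the two sets being glued have the
\emph{compatible projection property}. Rauh and Sullivant~\cite{RS} showed how to
compute such sets when an associated semigroup is normal. Draisma and
Oosterhof~\cite{DO} then proved that products of arbitrarily many copies of
finitely many factors are generated in bounded degree. Their argument is by
Noetherianity and gives no value for the bound.

In Section~\ref{sec:gen} we give a generating set that requires no hypothesis on
the factors, which may moreover be glued along any tree (Theorem~\ref{thm:gen}).
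Our main task, in Section~\ref{sec:deg}, is to bound its degrees and to show
that no generating set has degrees of smaller order. Write $\mu(\calb)$ for the
\emph{Markov degree} of $\calb$, the largest degree of a minimal generator
of~$I_\calb$. The \emph{Graver degree} is the largest degree of a primitive
binomial in~$I_\calb$.

\begin{thm}\label{thm:main}
Fix $\cala$ of codimension $c\ge1$. For $N\ge2$ and $g\ge1$, let $M_N(g)$ be the
largest value of $\mu(\calb_1\tfp\cdots\tfp\calb_N)$ over all factors of Graver
degree at most~$g$.
\begin{enumerate}
\item With $k=c(N-1)$ we have $M_N(g)\le g(2kg+1)^k$. For fixed $N$ and
$g\to\infty$, $M_N(g)=\Theta(g^{k+1})$.
\item As $g\to\infty$, $\ \sup_N M_N(g)=\exp(\Theta(g^c))$.
\end{enumerate}
The generators of Theorem~\ref{thm:gen} satisfy both upper bounds.
\end{thm}

Part (2) makes the theorem of~\cite{DO} effective for toric ideals, with the
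optimal order of growth in the exponent. Graver degrees cannot be replaced by
Markov degrees here, even if those of the associated codimension zero factors are
taken into account (Proposition~\ref{prop:nomarkov}). For factors of bounded
size glued along a tree, the degrees are bounded in terms of the diameter of the
tree, and the worst case is triply exponential (Theorem~\ref{thm:tree}).

The upper bounds adapt methods from block-structured integer programming. The
use of the Steinitz lemma follows~\cite{EHK}. The arguments with cones and least
common multiples follow Klein~\cite{Kle}, Cslovjecsek et al.~\cite{CEPVW}, and
Klein and Reuter~\cite{KR}, who made a finiteness theorem of Aschenbrenner and
Hemmecke~\cite{AH} quantitative. Lower bounds built from primes and digit
expansions appear in that setting in~\cite{Kle,HKKLL}. We include proofs of the
versions we need. Related methods were applied to Lawrence liftings
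in~\cite{OTV}.

\subsection{Hierarchical models}

Let $\mu(G,d)$ be the Markov degree of the hierarchical model of a graph $G$ in
which every variable has $d$ states. Forests satisfy $\mu(G,d)\le2$~\cite{Dob},
and graphs of treewidth two satisfy $\mu(G,2)\le4$~\cite{KNP,EKS}. One might hope
that bounded treewidth always gives bounded Markov degree. In
Section~\ref{sec:app} we show that it does so only in these two cases.

\begin{thm}\label{thm:tw}
Let $k\ge1$ and $d\ge2$. Then $\mu(G,d)$ is bounded on the graphs of treewidth at
most $k$ if and only if $k=1$ or $(k,d)=(2,2)$.
\end{thm}

With four or more states we can decide boundedness for every minor-closed class.

\begin{thm}\label{thm:minor}
Let $d\ge4$ and let $\mathcal G$ be a minor-closed class of graphs. Then
$\mu(G,d)$ is bounded on $\mathcal G$ if and only if the lengths of the cycles in
members of $\mathcal G$ are bounded.
\end{thm}

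The constructions behind these theorems disprove four conjectures.

\begin{ex}
It was conjectured in~\cite[Conjecture~5.18]{EKS} that the Markov degree of a
cycle is the maximum of those of the triangles formed from three consecutive
variables. With four states this predicts the value $14$ for all cycles
\cite[Lemma~5.9]{EKS}. Theorem~\ref{thm:cycle} gives $\mu(C_{16},4)\ge15$, and
$\mu(C_n,4)\to\infty$.
\end{ex}

Develin and Sullivant~\cite[Section~2]{DS} conjectured that $\mu(G,2)$ is bounded
on planar graphs and, as an alternative, that it is a function of the treewidth.
Both statements fail for a single family of planar graphs of treewidth at most
three, on which $\mu(G,2)$ grows exponentially (Theorem~\ref{thm:planar}).
Finally, \cite[Conjecture~5.6]{EKS} proposes the bound $2^{n+1}$ for binary
models of triangulated $n$-spheres. For $n\ge2$ there is no bound at all
(Corollary~\ref{cor:sphere}).

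Theorem~\ref{thm:minor} is false for $d=2$, since binary cycles have Markov
degree four~\cite{DS}. We have not been able to decide the remaining case $d=3$.
The theorem holds for $d=3$ exactly when the following question has a negative
answer.

\begin{ques}
Is $\mu(C_n,3)$ bounded as $n\to\infty$?
\end{ques}

\section{Generators of toric fiber products along trees}\label{sec:gen}

A \emph{configuration} is an integer matrix $\calb$ whose row span contains the
all-ones vector. Kernels are taken over~$\zz$. We write $|u|$ for the sum of the
entries of $u$. A \emph{move} is a vector $f=f^+-f^-\in\ker\calb$, and its
\emph{degree} is $|f^+|=|f^-|$. A \emph{fiber} is a set
$\{u\ge0:\calb u=b\}$ of integer vectors, and a \emph{Markov basis} is a finite
set of moves that connects every fiber. Markov bases correspond to binomial
generating sets of $I_\calb$~\cite{DiSt}. Hence $\mu(\calb)$ is the least $D$ such
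that the moves of degree at most $D$ form a Markov basis.

Write $f\sqsubseteq f'$ if $f^+\le f'^+$ and $f^-\le f'^-$. The \emph{Graver
basis} $\Gr(L)$ of a lattice $L\subseteq\zz^n$ is the finite set of
$\sqsubseteq$-minimal non-zero elements. Every $f\in L$ is a \emph{conformal} sum
of them, meaning that all summands are $\sqsubseteq f$; see~\cite{Stu}. The
elements of $\Gr(\ker\calb)$ correspond to the primitive binomials.

\begin{defn}\label{def:product}
Let $T$ be a finite tree. For each node $t$ let $\calb_t$ be a configuration with
columns indexed by $X_t$. For each edge $e=st$ let $\gamma_{s,e}:X_s\to Y_e$ and
$\gamma_{t,e}:X_t\to Y_e$ be surjections onto a finite set. A \emph{cell} is a
tuple $x\in\prod_tX_t$ with $\gamma_{s,e}(x_s)=\gamma_{t,e}(x_t)$ for every edge.
The \emph{product along $T$} is the configuration $\calb$ with one column
$\bigoplus_t(\calb_t)_{x_t}$ for each cell~$x$.
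\end{defn}

Let $X$ be the set of cells, and extend all maps of index sets linearly. Thus
$u\in\zz^X$ has \emph{marginals} $u_t\in\zz^{X_t}$, and
$\calb u=(\calb_tu_t)_t$. Adding a leaf to $T$ is a toric fiber product in the
sense of~\cite{Sul}.

Suppose that $\cala$ is a configuration with $r$ columns, and that
$\gamma_t:X_t\to[r]$ are surjections with $\gamma_t(\ker\calb_t)\subseteq\ker\cala$.
This says that each $I_{\calb_t}$ is $\cala$-graded. Taking $T$ to be a path, with
$Y_e=[r]$ and $\gamma_{t,e}=\gamma_t$, gives the product
$\calb_1\tfp\cdots\tfp\calb_N$ \emph{over the common base} $\cala$.

A family $W=(w_t)$ with $w_t\in\zz^{X_t}$ is \emph{consistent} if
$\gamma_{s,e}w_s=\gamma_{t,e}w_t$ for every edge. Then $|W|:=|w_t|$ does not depend
on~$t$. A \emph{lift} of $W$ is a vector $u\in\nn^X$ with marginals~$w_t$. If two
cells have the same image in $Y_e$, we may exchange their coordinates on one side
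of~$e$. Let $\Quad$ be the set of the resulting quadratic moves. The next lemma is
the familiar decomposable case~\cite{Dob,Sul}.

\begin{lemma}\label{lem:quad}
Every non-negative consistent family $W$ has a lift, and any two lifts are
connected by $\Quad$.
\end{lemma}

\begin{proof}
Order the nodes so that each one after the first is adjacent to exactly one
earlier node. If $W\ne0$, consistency lets us choose, node by node, a cell $x$ with
$w_t(x_t)>0$ for all $t$. Subtracting it and using induction on $|W|$ gives a lift.

Let $u,v$ be lifts and let $x$ occur in $u$. Some cell $y$ of $v$ agrees with $x$ at
the first node. Suppose that $y$ agrees with $x$ at all nodes before $t$, but not
at~$t$. Let $e$ join $t$ to an earlier node, and choose a cell $z$ of $v$ with
$z_t=x_t$. Then $y$ and $z$ have the same image in $Y_e$, and exchanging them on the
side of $t$ extends the agreement to~$t$. In the end $v$ contains $x$. Remove $x$
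from both lifts and use induction.
\end{proof}

Let $\Lambda$ be the lattice of consistent families $F=(f_t)$ with
$f_t\in\ker\calb_t$ for all~$t$.

\begin{defn}
A \emph{padding} of $F\in\Lambda$ is a consistent family $W$ with $w_t\ge f_t^-$ for
all $t$. For each componentwise minimal padding $W$, choose a lift $a$ of $W$ and a
lift $b$ of $W+F$. The set of the moves $b-a$ is $\Glue(F)$.
\end{defn}

Paddings exist because every column of every factor belongs to a cell. In
particular, every element of $\Lambda$ is the family of marginals of a move. By
Dickson's lemma, $\Glue(F)$ is finite.

\begin{thm}\label{thm:gen}
For every product $\calb$ along a tree, the set
\[
\Quad\ \cup\bigcup_{F\in\Gr(\Lambda)}\Glue(F)
\]
is a Markov basis of $\calb$.
\end{thm}

\begin{proof}
Let $u,v$ lie in one fiber, with families of marginals $U,V$. Write $V-U$ as a
conformal sum $F_1+\dots+F_n$ of elements of $\Gr(\Lambda)$. All families
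$U+F_1+\dots+F_j$ are consistent and non-negative. By Lemma~\ref{lem:quad}, it is
enough to connect some lift of $U$ to some lift of $U+F$ whenever
$F\in\Gr(\Lambda)$ and $U,U+F\ge0$. In this situation $U$ is a padding of $F$, so
$U\ge W$ for a minimal padding~$W$. Let $b-a\in\Glue(F)$ be the corresponding move,
and let $z$ be a lift of $U-W$. Then $a+z$ lifts $U$ and $b+z$ lifts $U+F$.
\end{proof}

For two factors, the path used in this proof also shows that the first and the
second components of the elements of $\Gr(\Lambda)$ have the compatible projection
property of~\cite{EKS}. The degree of a glued move is at most $|W|$, which we now
estimate.

\begin{lemma}\label{lem:pad}
Let $W$ be a minimal padding of $F\in\Lambda$.
\begin{enumerate}
\item We always have $|W|\le\sum_t\deg f_t$.
\item Over a common base with $r$ columns, $|W|\le r\max_t\deg f_t$.
\item If $T$ has diameter $\delta$ and all $|X_t|\le m$, then
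$|W|\le m^{\delta+1}\|F\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View a lift of $W$ as a multiset of cells. For each $t$ mark $\deg f_t$ of them
whose marginal is $f_t^-$. The marked cells give a padding, so all cells are marked.

For the other parts, note that by minimality there is no cell $x$ with
$w_t(x_t)>f_t^-(x_t)$ for all~$t$.

(2) If the bound fails, some $y\in[r]$ has $(\gamma_tw_t)(y)>\deg f_t$ for all $t$.
Each factor then has a column over $y$ at which $w_t>f_t^-$, and these columns form
such a cell.

(3) Root $T$ anywhere. If the bound fails, then $w_t(x_t)>m^\delta\|F\|_\infty$ for
some column $x_t$ at the root. Whenever $w_t(x_t)>m^i\|F\|_\infty$, consistency
gives at each child $s$ a compatible column with
$w_s(x_s)>m^{i-1}\|F\|_\infty$. Descending the tree produces such a cell.
\end{proof}

\section{Degree bounds}\label{sec:deg}

We use the Steinitz lemma in the form of~\cite{GS}: vectors in $[-g,g]^k$ with sum
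zero can be ordered so that all partial sums lie in $[-kg,kg]^k$. We also use
Chebyshev's estimate $\lcm(1,\dots,D)=\exp(\Theta(D))$ and the following facts.

\begin{lemma}\label{lem:cone}
Let $C\subseteq\rr^m$ be a pointed cone defined by inequalities with integer
coefficients of absolute value at most $D$, and let $y\in C$.
\begin{enumerate}
\item The point $y$ is a non-negative combination of at most $m$ non-zero integer
vectors of $C$ with entries of absolute value at most $(mD)^m$.
\item For any matrix $P$ with $m$ columns, the polyhedron $\{z\in C:Pz=Py\}$ has a
vertex $v$ with $y-v/(m+1)\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Carath\'eodory's theorem and Cramer's rule for the extreme
rays. For (2), write $y$ as a convex combination of at most $m+1$ vertices plus a
recession vector. All of these lie in $C$, and some vertex has weight at least
$1/(m+1)$.
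\end{proof}

\subsection{Products over a common base}

For $F\in\Lambda$ let $\gamma(F)\in\ker\cala$ be the common value of the
$\gamma_tf_t$. For a move of the product, define $\gamma$ through its marginals.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Choose $c$ coordinates of $\zz^r$ such that the projection $\pi$ onto them is
injective on $\ker\cala$. Let $F\in\Gr(\Lambda)$, and write each $f_t$ as a conformal
sum of elements of $\Gr(\ker\calb_t)$. The \emph{label} of a summand $f$ of $f_t$ is
$\pi\gamma_tf\in[-g,g]^c$. Suppose that we select some of the summands, so that the
sum of the selected labels is the same in each factor. This gives an element of
$\Lambda$ that is $\sqsubseteq F$. Hence
\begin{equation}\label{eq:prim}
\text{any such selection contains all of the summands or none.}
\end{equation}

(1) Assign a vector of $(\zz^c)^{N-1}=\zz^k$ to each summand. A summand of $f_1$ with
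label $p$ gets $(p,\dots,p)$. A summand of $f_t$ with $t\ge2$ and label $p$ gets $-p$
in block $t-1$ and zero elsewhere. These vectors sum to zero, and
by~\eqref{eq:prim} no proper non-empty subfamily does. In a Steinitz ordering the
partial sums are therefore distinct, so there are at most $(2kg+1)^k$ summands.
Thus $\sum_t\deg f_t\le g(2kg+1)^k$, and Lemma~\ref{lem:pad}(1) applies.

(2) Let $P$ be the matrix whose columns are the $n=(2g+1)^c$ possible labels. Let
$x_t\in\nn^n$ count the labels of the summands of $f_t$, so that $Px_t=b$ does not
depend on~$t$. We first bound $b$, and may assume $b\neq0$.

By Lemma~\ref{lem:cone}(2), the polyhedron $\{z\ge0:Pz=b\}$ has a vertex
$v_t\le(n+1)x_t$. We have $v_t=Q_t^{-1}b$ for an invertible $c\times c$ submatrix
$Q_t$ of $P$, where vectors are extended by zeros. Put $D=c!\,g^c$ and
$M=\lcm(1,\dots,D)$. Then every $MQ_t^{-1}$ is integral. The pointed cone
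\[
C=\{y\in\rr^c: Q_t^{-1}y\ge0\text{ for all }t\}
\]
contains $b$ and is defined by integer inequalities with coefficients at most~$D$.
Write $b=\sum_j\alpha_jw_j$ as in Lemma~\ref{lem:cone}(1), with $\alpha_1$ largest.
The vectors $z_t=MQ_t^{-1}w_1$ are integral and non-zero, all satisfy $Pz_t=Mw_1$,
and
\[
0\le z_t\le\frac{M}{\alpha_1}\,v_t\le\frac{M(n+1)}{\alpha_1}\,x_t .
\]
By~\eqref{eq:prim}, $\alpha_1\le M(n+1)$. Hence
$\|b\|_\infty\le cM(n+1)(cD)^c=\exp(O(g^c))$.

Now fix $t$ and put $R=(2cg+1)^c$. Append $\|b\|_1$ signed unit vectors to the
labels of $f_t$ so that the sum is zero, and take a Steinitz ordering. If $f_t$ had
more than $(\|b\|_1+1)R$ summands, the ordering would contain more than $R$
consecutive labels. Some non-empty run of at most $R$ of them would sum to zero,
contradicting~\eqref{eq:prim}. So $\deg f_t\le g(\|b\|_1+1)R=\exp(O(g^c))$, and
Lemma~\ref{lem:pad}(2) applies.
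\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Given $v_1,\dots,v_s\in\ker\cala$, take the index set $[s]\times([r]\cup\{+,-\})$,
with $(i,y)$ lying over $y\in[r]$ and $(i,\pm)$ lying over~$1$. Let $v^{(i)}$ denote
a copy of a vector $v$ placed on $\{i\}\times[r]$. The vectors
$v_i^{(i)}+e_{(i,+)}-e_{(i,-)}$ have coordinate sum zero and span a saturated
lattice, which is thus the kernel of a configuration $\calb(v_1,\dots,v_s)$. They
have disjoint supports, so up to sign they form its Graver basis. The kernel
projects onto the lattice spanned by $v_1,\dots,v_s$.

Let $h_1,\dots,h_c$ be a basis of $\ker\cala$ and let $q\ge2$. For a prime $p$ with
$q^c/2<p<q^c$, write $p=\sum_{i=1}^cp_iq^{i-1}$ with $0\le p_i<q$. Note that
$p\nmid q$. Put
\[
\calb_0=\calb(qh_1),\qquad
\calb_p=\calb\Bigl(qh_1-h_2,\ \dots,\ qh_{c-1}-h_c,\ \sum_ip_ih_i\Bigr).
\]
These have Graver degree at most $\kappa q$, where $\kappa$ depends only on $\cala$.
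The projection of $\ker\calb_p$ contains $ph_1$, and it is annihilated by the
homomorphism $\ker\cala\to\zz/p$ with $h_i\mapsto q^{i-1}$. It therefore meets
$\zz h_1$ in $p\zz h_1$.

Let $\Pi$ be a set of such primes, and form the product of $\calb_0$ and the
$\calb_p$ with $p\in\Pi$. Then $\gamma(\Lambda)$ is generated by
$(q\prod_{p\in\Pi}p)h_1$. A Markov basis spans the kernel, so it contains a move $f$
with $\gamma(f)\ne0$, and
\[
\deg f\ge\tfrac12\|\gamma(f)\|_1\ge q\prod_{p\in\Pi}p .
\]
Take $q=\lfloor g/\kappa\rfloor$ with $g$ large. Choosing $N-1$ primes gives
$\Omega(g^{c(N-1)+1})$. Choosing all of them gives $\exp(\Omega(g^c))$, by the prime
number theorem.
\end{proof}

The associated codimension zero product of~\cite{EKS} is built from the
configurations $\tilde\calb_t$ with kernel $\ker\calb_t\cap\ker\gamma_t$. It is
natural to ask for a bound in terms of the $\mu(\calb_t)$ and the
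$\mu(\tilde\calb_t)$. There is none.

\begin{prop}\label{prop:nomarkov}
For every $\cala$ of positive codimension, $\mu(\calb_1\tfp\calb_2)$ is unbounded on
a family of pairs for which $\mu(\calb_1)$, $\mu(\calb_2)$, $\mu(\tilde\calb_1)$, and
$\mu(\tilde\calb_2)$ are bounded.
\end{prop}

\begin{proof}
Fix $0\ne h\in\ker\cala$ and let $(w_1,\dots,w_L)=(1,2,\dots,2)$. Take columns
$0,\dots,L$ lying over $1\in[r]$, together with the columns $[L]\times[r]$. Let
$\ker\calb_1$ be the saturated lattice spanned by
\[
f_i=e_i-e_{i-1}+w_ih^{(i)},\qquad i=1,\dots,L.
\]
Define $\calb_2$ and its moves $f'_i$ in the same way, with $-h$ in place of $h$.

Let $u,v\ge0$ with $v-u=\sum a_if_i$, and put $a_0=a_{L+1}=0$. Then
$v_j-u_j=a_j-a_{j+1}$ for $0\le j\le L$. It follows that $u+f_i\ge0$ if $a_i$ is the
first positive coefficient, and that $u-f_i\ge0$ if $a_i$ is the last negative one.
Either step lowers $\|a\|_1$, so the $f_i$ form a Markov basis of~$\calb_1$.

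If $u\neq v$ lie in one fiber of $\tilde\calb_1$, then $\sum w_ia_i=0$. So $a_1$ is
even, and by symmetry we may assume $a_1\ge0$. Make one step of the second kind.
Follow it by two steps of the first kind if $a_1>0$, and by one if $a_1=0$. The
combined move lies in $\ker\tilde\calb_1$ and lowers $\|a\|_1$. The same arguments
apply to $\calb_2$, so all four Markov degrees are at most $3(1+\|h\|_1)$.

Now let $u$ and $u'$ restrict to $e_0$ and $e_L$, respectively, on the columns
$0,\dots,L$. Choose their other entries large and such that
$\gamma_1u=\gamma_2u'=z$. The two fibers consist of the points $u+f_1+\dots+f_j$ and
$u'-f'_L-\dots-f'_{j+1}$ for $0\le j\le L$. Their projections are
\[
z+\{0,1,3,\dots,2L-1\}h\qquad\text{and}\qquad z+\{0,2,4,\dots,2L-2,2L-1\}h.
\]
The corresponding fiber of the product therefore projects onto
$\{z,\,z+(2L-1)h\}$. Connecting it requires a move of degree at least $2L-1$.
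\end{proof}

\subsection{Products along trees of bounded diameter}

\begin{thm}\label{thm:tree}
Let $T$ have diameter $\delta\ge1$. Suppose that each $\calb_t$ has at most $m$
columns and entries of absolute value at most $\Delta$. Then
\[
\mu(\calb)\le\exp(O(D)),\qquad D=(2m\Delta)^{(2m+2)^\delta},
\]
with an absolute implied constant. For $m=5$, $\Delta=3$, and $\delta=2k+2$, there are
products with $\mu(\calb)\ge\exp(\Omega(2^{2^k}))$.
\end{thm}

\begin{proof}
Let $F\in\Gr(\Lambda)$. After changing the signs of some variables, $F$ becomes a
minimal non-zero non-negative integer solution $x=(x_t)$ of a homogeneous linear
system. The coefficients are integers of absolute value at most $\Delta$, and each
equation involves one node or two adjacent nodes. Root $T$ at a node containing a
largest entry of~$x$. Let $K_t$ be the cone of non-negative real solutions of the
equations on the subtree with top node $t$. Put $D_i=(2m\Delta)^{(2m+2)^i}$.

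We claim that if this subtree has height at most $i$, then there are a cone
$C_t\subseteq\rr_{\ge0}^{X_t}$ containing $x_t$ and a linear map $\ell_t$ from
$\rr^{X_t}$ to the variables of the subtree, such that:
\begin{enumerate}
\item[(a)] $C_t$ is defined by integer inequalities with coefficients at most $D_i$;
\item[(b)] $\ell_t(y)_t=y$ for all $y$, and $\ell_t(C_t)\subseteq K_t$;
\item[(c)] $\ell_t(x_t)\le(m+1)^ix$ on the subtree;
\item[(d)] for each node $s$ of the subtree, the matrix of $y\mapsto\ell_t(y)_s$ is
rational with a common denominator at most $D_i$.
\end{enumerate}
At a leaf take $C_t=K_t$ and the identity map. Suppose that the claim holds with
parameter $i$ for every child $s$ of $t$, and let $P_sx_s=Q_sx_t$ be the equations
joining $s$ to~$t$. By Lemma~\ref{lem:cone}(2), the polyhedron
$\{z\in C_s:P_sz=Q_sx_t\}$ has a vertex $v_s$ with $x_s-v_s/(m+1)\in C_s$. Solving
$|X_s|$ independent constraints that are tight at $v_s$ gives
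$v_s=\lambda_s(x_t)$ for a linear map $\lambda_s$. By Cramer's rule, the entries of
$\lambda_s$ have numerators and a common denominator at most $(mD_i)^m$.

Define $C_t$ by $y\ge0$, the equations at $t$, and the conditions
$\lambda_sy\in C_s$ and $P_s\lambda_sy=Q_sy$ for all children~$s$. Put
$\ell_t(y)=(y,(\ell_s\lambda_sy)_s)$. Then $x_t\in C_t$ and (b) holds. Properties (a)
and (d) hold because $2(mD_i)^{m+1}\le D_{i+1}$. Since $\ell_s$ is non-negative on
$C_s$, we have $\ell_s(v_s)\le(m+1)\ell_s(x_s)$, which gives (c). This proves the
claim.

Apply it at the root $t$ with $i=\delta$. Write $x_t=\sum_j\alpha_jw_j$ as in
Lemma~\ref{lem:cone}(1), with $\alpha_1$ largest, and put $M=\lcm(1,\dots,D)$. Then
$M\ell_t(w_1)$ is a non-zero non-negative integer solution, and it is at most
$M(m+1)^\delta x/\alpha_1$. Minimality of $x$ forces $\alpha_1\le M(m+1)^\delta$. So
\[
\|F\|_\infty\le mM(m+1)^\delta(mD)^m=\exp(O(D)).
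\]
Theorem~\ref{thm:gen} and Lemma~\ref{lem:pad}(3) give the upper bound.

For the lower bound put $L=2^k$. For each integer $p$ with $2^L\le p<2^{L+1}$ and
binary digits $1,\epsilon_1,\dots,\epsilon_L$, introduce variables
$y_{p,0},\dots,y_{p,L}$ with
\[
y_{p,i}=2y_{p,i-1}+\epsilon_i\,y_{p,0}\qquad(1\le i\le L).
\]
Identify all the $y_{p,L}$ with one variable $z$. The equations give $z=py_{p,0}$, so
in integer solutions $z$ ranges over the multiples of $\lcm(1,\dots,2^{L+1}-1)$.

Let $T$ have a root carrying the variable $z$. For each $p$, attach to the root the
binary tree of dyadic subintervals of $[0,L]$, down to length one. The node $[i,j]$
carries $y_{p,0},y_{p,i},y_{p,j}$, and also $y_{p,(i+j)/2}$ if $j-i>1$. The nodes
carrying any one variable form a subtree, and $T$ has diameter $2k+2$. Let $X_t$
consist of the variables at $t$ and one extra symbol $\circ$. Let $\calb_t$ have the
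all-ones row and, at a leaf $[i-1,i]$, a row for the $i$th equation. Let $Y_e$
consist of the shared variables and $\circ$, and map all other columns to~$\circ$.
Then $\Lambda$ is isomorphic to the lattice of integer solutions. Some move of any
Markov basis has $z\ne0$, and its degree is at least $\lcm(1,\dots,2^{L+1}-1)$.
\end{proof}

\section{Application: Markov bases for hierarchical models}\label{sec:app}

Let $\Gamma$ be a simplicial complex on $V$, and give each vertex $d$ states. A
\emph{row} assigns a state to each vertex, and a \emph{table} is a finite multiset of
rows. Two tables lie in the same fiber of the hierarchical model if they have the
same marginals on every face of~$\Gamma$. The degree of a move is the number of rows
it replaces. We write $\mu(\Gamma,d)$ for the Markov degree, and regard graphs as
complexes of dimension at most one. The following observation is standard;
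compare~\cite{DS}.

\begin{lemma}\label{lem:mono}
The Markov degree does not decrease if we add states, subdivide an edge of a graph,
or pass to a complex containing $\Gamma$ as an induced subcomplex.
\end{lemma}

\begin{proof}
In the larger model, require that the new states are unused, that the new vertex has
the same state as a fixed neighbor, or that the new vertices are constant. Each
requirement is the vanishing of certain marginals. So every fiber of the smaller
model is identified with a fiber of the larger one.
\end{proof}

\subsection{Graphs without long cycles}

\begin{thm}\label{thm:circ}
If the graph of $\Gamma$ has no cycle longer than $\ell\ge2$, then
$\mu(\Gamma,d)\le\exp\exp\exp(O(\ell^2\log d))$.
\end{thm}

\begin{proof}
Gluing complexes along at most one vertex is a codimension zero product. It creates
no new degrees other than two~\cite{Sul}, so we may assume that the graph is
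$2$-connected. The treedepth of a $2$-connected graph is at most the length of its
longest cycle~\cite{BJMMSS}. Thus there is a rooted tree $T$ on $V$, with at most
$\ell$ nodes on each path from the root, such that every edge of $\Gamma$ joins a
vertex to one of its ancestors. Every face of $\Gamma$ then lies on a path from the
root.

Let $\calb_t$ be the matrix of the model induced on $t$ and its ancestors. For an
edge $e$ from a parent $s$ to a child, take $Y_e=X_s$ and the restriction maps. The
cells of the product along $T$ are the rows, and its fibers are those of~$\Gamma$.
Apply Theorem~\ref{thm:tree} with $m=d^\ell$, $\Delta=1$, and $\delta\le2\ell$.
\end{proof}

\subsection{Cycles}

\begin{thm}\label{thm:cycle}
For every $k\ge1$ we have $\mu(C_{6k+4},4)\ge6k+3$. Consequently
$\mu(C_n,d)\ge n-6$ for all $n\ge10$ and $d\ge4$.
\end{thm}

\begin{proof}
Put $L=6k+3$. Number the vertices $0,\dots,L$ and think of them as times. Use the
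states $\zz/3\cup\{*\}$. Consider the tables with $L$ rows such that:
\begin{enumerate}
\item[(a)] for each $0\le t<L$, the pair $(x_t,x_{t+1})$ equals $(*,*)$ in one row,
$(*,t-1)$ in one row, and $(t+1,*)$ in one row, while all other rows have
$x_t=x_{t+1}\in\zz/3$;
\item[(b)] the \emph{type} $(x_0,x_L)$ takes each value $(a,b)$ with $a\ne b$ in
$\zz/3$ exactly $k$ times, and each of $(*,*)$, $(*,1)$, $(1,*)$ once.
\end{enumerate}
Condition (b) gives the marginal at time $0$, and (a) then determines the remaining
edge marginals one after another. So these tables form a fiber.

A row \emph{enters} at time $t$ if $x_{t-1}\ne*=x_t$. It \emph{leaves} at time $t$ if
$x_t=*\ne x_{t+1}$, and it \emph{holds step $t$} if $x_t=x_{t+1}=*$. By (a), a row
entering at time $t$ comes from state $t$, and a row leaving at time $t$ goes to
state $t-1$. Let $[s,t]$ be the row that is in state $*$ exactly at the times
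$s,\dots,t$, in state $s$ before, and in state $t-1$ afterwards. Its type is
$(s,t-1)$. The following two tables satisfy (a) and (b):
\[
\begin{array}{l|l}
\quad u_{\mathrm{even}} & \quad u_{\mathrm{odd}}\\ \hline
{[s,s+2]},\quad s=2,4,\dots,6k & {[s,s+2]},\quad s=1,3,\dots,6k-1\\
{[s,s]},\quad s=3,5,\dots,6k+1 & {[s,s]},\quad s=4,6,\dots,6k+2\\
(*,*,*,1,\dots,1) & (*,*,0,\dots,0,*)\\
(*,2,\dots,2,*,*) & (*,2,*,1,\dots,1)\\
(1,*,0,\dots,0,*) & (1,\dots,1,*,*,*)
\end{array}
\]

Now take any table in the fiber, and let $R$ be the row holding step~$0$. We claim
that every other row enters at some time in $\{1,\dots,L-1\}$. The $6k$ rows with type
in $(\zz/3)^2$ do so because they change state and do not end in~$*$. The two
remaining rows are the row of type $(1,*)$ and the row that leaves at time $0$ to
state~$2$. They cannot stay in state $1$ and state $2$, respectively, until the end,
and entering at time $L$ is possible only from state~$0$. This proves the claim.
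There are exactly $L-1$ entries at these times. So each row other than $R$ has
exactly one of them, and $R$ has none.

Call the $3k$ rows of type $(a,a+1)$ \emph{long}. Each is of the form $[s,t]$ with
$t-s\equiv2\pmod3$. It therefore holds at least two consecutive steps among the
$6k+1$ steps $1,\dots,L-2$. There are two cases.

Suppose that $R$ holds step $1$. Then the long rows fill the steps $2,\dots,L-2$
exactly, so they are the long rows of $u_{\mathrm{even}}$. Call the table \emph{even}.

Otherwise $R$ leaves at time $1$ and stays in state $0$ until time $L-1$. By (b) it
has type $(*,*)$ and enters at time~$L$. Step $L-1$ is then held by the row of type
$(1,*)$. That row enters at a time congruent to $1$ modulo $3$, hence not at $L-1$,
so it also holds step $L-2$. The long rows fill the steps $1,\dots,L-3$ exactly, so
they are the long rows of $u_{\mathrm{odd}}$. Call the table \emph{odd}.

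These descriptions show that, for $1\le t\le L-1$, the row entering at time $t$ holds
step $t$ if and only if $t$ has the parity of the table. Moreover, $R$ holds step $1$
if and only if the table is even. Hence an even table and an odd table have no row in
common. Any path from $u_{\mathrm{even}}$ to $u_{\mathrm{odd}}$ therefore contains a
move of degree~$L$. The second assertion follows from Lemma~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
If the cycle lengths are bounded, apply Theorem~\ref{thm:circ}. Otherwise
$\mathcal G$ contains every cycle, and Theorem~\ref{thm:cycle} applies.
\end{proof}

\subsection{Ternary series-parallel graphs}

\begin{thm}\label{thm:sp}
For every $k\ge2$ there is a graph $G$ of treewidth two, with $O(k)$ vertices, such
that $\mu(G,3)\ge k$.
\end{thm}

\begin{proof}
Put $\ell=4k-3$. Take a path consisting of two halves with $\ell$ vertices each, and
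number the positions in each half $1,\dots,\ell$. Color the positions congruent to
$1$ modulo $4$ blue, and those congruent to $3$ green. Add a vertex $h$, and join it
to each colored position $t$ by a path of length two with middle vertex~$w_t$. This
graph is a subdivision of a subgraph of a fan, so it has treewidth two.

The state at $h$ is the \emph{color} of a row: red, blue, or green. Along the path,
our rows read $0\cdots0\,1\cdots1\,2\cdots2$, and a row \emph{covers} the interval on
which it equals~$1$. The table $u$ has the following rows:
\begin{itemize}
\item a red row covering the first half;
\item for each even position in the first half, a green row covering only that
position;
\item for each colored position $t$ in the second half, a row of the color of $t$
covering the part of $[t-1,t+1]$ that lies in this half.
\end{itemize}
Define $u'$ by exchanging the roles of the halves. Both tables have one red row and
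$k$ blue rows. In each half, both have the left endpoints $1,2,4,\dots,\ell-1$ and the
right endpoints $2,4,\dots,\ell-1,\ell$. So they have the same marginals on the path.
Each colored position is covered exactly once.

It remains to fill in the states at $w_t$. In each table set $w_t=1$ in two rows, and
$w_t=0$ in all others. One of the two is the red row, and the other has the color
of~$t$. For the latter take the row covering $t$ if that row is not red, and otherwise
any row of this color whose interval lies in the other half. In both tables, one of
the two chosen rows covers $t$ and the other covers an interval in the other half.
Hence $u$ and $u'$ also agree on the edges $hw_t$ and $w_tt$, and they lie in one
fiber.

In any table of this fiber, each row covers an interval within one half. The row
covering a colored position $t$ has $w_t=1$, so it is red or has the color of~$t$. A
blue row thus covers no green position, and hence at most one blue position. There
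are $2k$ blue positions and only $k$ blue rows. So the red row covers all $k$ blue
positions of one half, and the intervals of all blue rows lie in the other half. A
path from $u$ to $u'$ contains a move that changes this half, and that move replaces
all $k$ blue rows.
\end{proof}

\subsection{Binary planar graphs and spheres}

\begin{thm}\label{thm:planar}
For every $n\ge1$ there is a planar graph $G_n$ of treewidth at most three, with
$5n+2$ vertices, such that $\mu(G_n,2)\ge2^n$.
\end{thm}

\begin{proof}
Let $H_n$ be the union, over $t=1,\dots,n$, of the triangles
\[
\{a_t,y_t,p_t\},\qquad\{b_t,z_t,p_t\},\qquad\{a_t,b_t,a_{t+1}\}.
\]
For each $t$ they form a hexagon $a_ty_tp_tz_tb_ta_{t+1}$ with three non-crossing
chords, and consecutive hexagons share one vertex. So $H_n$ is outerplanar. Obtain
$G_n$ by adding a vertex $h$ adjacent to all $y_t$ and $z_t$. Then $G_n$ is planar and
has treewidth at most three.

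Use the states $0$ and $1$, and denote the state of a vertex by its name. Let $S$ be
the set of rows for $H_n$ that satisfy
\[
p_t=a_t+y_t,\qquad p_t=b_t+z_t,\qquad a_{t+1}=a_t+b_t\qquad(1\le t\le n).
\]
Each equation involves one triangle. The sum over all rows of a table of the squared
errors in these equations is therefore determined by the marginals. Hence, if one
table in a fiber is supported on $S\times\{0,1\}$, then all of them are.

On $S$ we have $a_{t+1}=2a_t+y_t-z_t$. Let $N_t$ be the number of rows with $h=a_t=1$.
Multiplying by $h$ and summing over the rows shows that $N_{t+1}-2N_t$ is constant on
such a fiber. A move within the fiber that changes $N_1$ thus changes $N_{n+1}$ by at
least $2^n$, and has degree at least~$2^n$. It remains to find such a fiber on which
$N_1$ is not constant.

The possible values of $(a_t,b_t,p_t,y_t,z_t)$ on $S$ are
\[
o=(0,0,0,0,0),\quad\rho=(0,0,1,1,1),\quad\beta=(0,1,1,1,0),\quad\alpha=(1,0,1,0,1).
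\]
The set $S$ contains all words of length $n$ of the forms
\[
o\cdots o,\qquad o\cdots o\,\rho\,o\cdots o,\qquad
o\cdots o\,\beta\,\alpha\cdots\alpha,\qquad\alpha\cdots\alpha .
\]
Suppose that $a_1=\kappa+\sum_t(\lambda_ty_t+\lambda'_tz_t)$ on $S$. The first form
gives $\kappa=0$, and the second gives $\lambda'_t=-\lambda_t$. The third gives
$\lambda_t=\sum_{s>t}\lambda_s$ for every $t$, so all coefficients vanish. This
contradicts $a_1=1$ on the last word.

There is therefore an integer function $\sigma$ on $S$ that is orthogonal to $1$ and
to all $y_t$ and $z_t$, but not to~$a_1$. The vector $f(x,h)=(2h-1)\sigma(x)$ has zero
marginals on every edge of $G_n$. The tables $f^+$ and $f^-$ lie in one fiber, are
supported on $S\times\{0,1\}$, and have different values of~$N_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The two bounded cases are the results of~\cite{Dob} and~\cite{KNP}. In all other cases
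either $k\ge3$, or $k=2$ and $d\ge3$. Apply Theorem~\ref{thm:planar} or
Theorem~\ref{thm:sp}, respectively, together with Lemma~\ref{lem:mono}.
\end{proof}

\begin{cor}\label{cor:sphere}
For every fixed $s\ge2$ there are triangulations $\Gamma_n$ of the $s$-sphere, with
$O(n)$ vertices, such that $\mu(\Gamma_n,2)\ge2^n$.
\end{cor}

\begin{proof}
Add edges to a plane drawing of $G_n$ until it triangulates the $2$-sphere. The
barycentric subdivision contains a subdivision of $G_n$ as an induced subcomplex.
Every complex is an induced subcomplex of its suspension, which handles $s>2$. Now
apply Lemma~\ref{lem:mono}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
Aschenbrenner, Matthias; Hemmecke, Raymond.
Finiteness theorems in stochastic integer programming.
\emph{Found. Comput. Math.} {\bf 7} (2007), 183--227.

\bibitem{BJMMSS}
Bria\'nski, Marcin; Joret, Gwena\"el; Majewski, Konrad; Micek, Piotr;
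Seweryn, Micha\l{} T.; Sharma, Roohani.
Treedepth vs circumference.
\emph{Combinatorica} {\bf 43} (2023), 659--664.

\bibitem{CEPVW}
Cslovjecsek, Jana; Eisenbrand, Friedrich; Pilipczuk, Micha\l; Venzin, Moritz;
Weismantel, Robert.
Efficient sequential and parallel algorithms for multistage stochastic integer
programming using proximity. {\tt arXiv:2012.11742}.

\bibitem{DS}
Develin, Mike; Sullivant, Seth.
Markov bases of binary graph models.
\emph{Ann. Comb.} {\bf 7} (2003), 441--466.

\bibitem{DiSt}
Diaconis, Persi; Sturmfels, Bernd.
Algebraic algorithms for sampling from conditional distributions.
\emph{Ann. Statist.} {\bf 26} (1998), 363--397.

\bibitem{Dob}
Dobra, Adrian.
Markov bases for decomposable graphical models.
\emph{Bernoulli} {\bf 9} (2003), 1093--1108.

\bibitem{DO}
Draisma, Jan; Oosterhof, Florian M.
Markov random fields and iterated toric fibre products.
\emph{Adv. in Appl. Math.} {\bf 97} (2018), 64--79.

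\bibitem{EHK}
Eisenbrand, Friedrich; Hunkenschr\"oder, Christoph; Klein, Kim-Manuel.
Faster algorithms for integer programs with block structure.
In: \emph{Proceedings of ICALP 2018}.

\bibitem{EKS}
Engstr\"om, Alexander; Kahle, Thomas; Sullivant, Seth.
Multigraded commutative algebra of graph decompositions.
\emph{J. Algebraic Combin.} {\bf 39} (2014), 335--372. {\tt arXiv:1102.2601}.

\bibitem{GS}
Grinberg, V. S.; Sevast'yanov, S. V.
Value of the Steinitz constant.
\emph{Funct. Anal. Appl.} {\bf 14} (1980), 125--126.

\bibitem{HKKLL}
Hunkenschr\"oder, Christoph; Klein, Kim-Manuel; Kouteck\'y, Martin;
Lassota, Alexandra; Levin, Asaf.
Tight lower bounds for block-structured integer programs. {\tt arXiv:2402.17290}.

\bibitem{Kle}
Klein, Kim-Manuel.
About the complexity of two-stage stochastic IPs. {\tt arXiv:1901.01135}.

\bibitem{KR}
Klein, Kim-Manuel; Reuter, Janina.
Collapsing the tower: on the complexity of multistage stochastic IPs.
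{\tt arXiv:2110.12743}.

\bibitem{KNP}
Kr\'al', Daniel; Norine, Serguei; Pangr\'ac, Ond\v{r}ej.
Markov bases of binary graph models of $K_4$-minor free graphs.
\emph{J. Combin. Theory Ser. A} {\bf 117} (2010), 759--765.

\bibitem{OTV}
Onn, Shmuel; Thoma, Apostolos; Vladoiu, Marius.
Asymptotic behavior of Markov complexity of matrices. {\tt arXiv:2210.01686}.

\bibitem{RS}
Rauh, Johannes; Sullivant, Seth.
Lifting Markov bases and higher codimension toric fiber products.
\emph{J. Symbolic Comput.} {\bf 74} (2016), 276--307.

\bibitem{Stu}
Sturmfels, Bernd.
\emph{Gr\"obner bases and convex polytopes.}
University Lecture Series, 8. American Mathematical Society, Providence, 1996.

\bibitem{Sul}
Sullivant, Seth.
Toric fiber products.
\emph{J. Algebra} {\bf 316} (2007), 560--577.

\end{thebibliography}

\end{document}
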